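# Exact tails of ladder costs for random walks in Lévy random media

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random walk on $\mathbb Z$ pays a random, frozen price each time it crosses a bond. Bianchi, Cristadoro and Pozzoli studied the total cost up to a ladder time. They found its tail in a range of parameters where the overshoot dominates, and gave bounds elsewhere. We determine the exact tail asymptotics throughout their parameter range. The true exponent can lie strictly between their two bounds. For Cauchy walks there is a further transition at scenery index $1/2$, with a $\sqrt{\log\log x}$ correction at the critical point. The result also covers the Gaussian domain of attraction and, outside the Cauchy case, asymmetric walks and non-normal domains of attraction.

## 1. The model and previous results

Let $S$ be a random walk on $\mathbb Z$ with $S_0=0$ and i.i.d. increments $\xi_j$. Let $T=T_1<T_2<\cdots$ be its strict ascending ladder times, so that $T=\min\{j:S_j>0\}$.

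Bond $k$ joins $k-1$ and $k$. Crossing it costs $\zeta_k^+$ from left to right and $\zeta_k^-$ from right to left. The pairs $(\zeta_k^+,\zeta_k^-)$ are i.i.d. and independent of $S$. A jump pays for every bond it passes over, and $C_j$ is the cost of the first $j$ jumps. Probabilities are taken over both the walk and the scenery.

Put $\zeta_k^0=(\zeta_k^++\zeta_k^-)/2$, and let $N_j(k)$ count the crossings of bond $k$ by the first $j$ jumps. Up to time $T$, each bond $k\le0$ is crossed equally often in the two directions. Hence, as in [BCP],
$$C_T=\sum_{k\le0}N_T(k)\zeta_k^0+\sum_{k=1}^{S_T}\zeta_k^+ .\tag{1}$$
If $\zeta^+=\zeta^-$, this is the first-ladder length of a walk on a renewal point process. If $\zeta^+\equiv0$, it is the first-passage time of the generalized Lévy–Lorentz gas.

The best previous result that I know is [BCP, Theorem 2.2 and §3.2]. It assumes that $\xi$ is symmetric and in the normal domain of attraction of a stable law of index $\beta\in(0,2)$. It also assumes that $\zeta^0,\zeta^+\ge0$ lie in normal stable domains of attraction. Write $\gamma,\gamma_+$ for their indices capped at $1$, and put $\rho_0=\gamma\min(\beta,1)/2$ and $\rho_+=\gamma_+\beta/2$. The result is as follows.

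* If $\rho_+<\rho_0$, then $P(C_T>x)\sim Kx^{-\rho_+}$.
* If $\rho_+\ge\rho_0$, then, for slowly varying $K_1,K_2$,
$$K_1(x)\,x^{-\min(\rho_+,\gamma,1/2)}\le P(C_T>x)\le K_2(x)\,x^{-\rho_0}.\tag{2}$$
The lower bound is proved only for $\beta\ge1$.

Both applications above fall under (2). Sharp results are known for costs with i.i.d. increments [BCP, CP], but those do not apply to a frozen random scenery.

The functional $\int\ell^\gamma$ used below comes from the work of Kesten and Spitzer [KS] on random walks in random scenery. Bianchi, Lenci and Pène [BLP] carried that theory over to bonds, for diffusive walks at deterministic times. The $\log^2$ scale for the crossings of a fixed level by a Cauchy walk or process goes back to Chung and Kac [CK] and Pitman and Yor [PY].

## 2. Results

**Assumption (W).** We have $S_m/a(m)\Rightarrow X_1$, where $X$ is a strictly stable process of index $\beta\in(0,2]$ and $\rho:=P(X_1>0)\in(0,1)$. We take $a$ positive, continuous and regularly varying of index $1/\beta$. If $\beta=1$, we require, as in [BCP], that $\xi$ is symmetric with $P(\xi>y)\sim c/y$, and we take $a(t)=t$. The support of $\xi$ generates $\mathbb Z$. This last condition loses nothing, since otherwise one can merge blocks of consecutive bonds.

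**Assumption (S).** We have $\zeta^0,\zeta^+\ge0$. The functions
$$\psi_0(s)=-\log Ee^{-s\zeta^0},\qquad \psi_+(s)=-\log Ee^{-s\zeta^+}$$
are regularly varying at $0$, with indices $\gamma,\gamma_+\in(0,1]$. We also allow $\zeta^+\equiv0$, and then put $\gamma_+=\infty$.

The regular variation in (S) holds for every nonzero nonnegative variable that has a finite mean or lies in a stable domain of attraction. The excluded case $\zeta^0\equiv0$ is already exact in the setting of [BCP].

There are three regimes:

* **I:** $\beta>1$.
* **II:** $\beta<1$, or $\beta=1$ and $\gamma<1/2$.
* **III:** $\beta=1$ and $\gamma\ge1/2$.

**Time scales.** The functions $t_0(x)$ and $t_+(x)$ below measure how long an excursion must last for the two sums in (1) to reach size $x$.

Define $t_+$ by $a(t_+(x))\psi_+(1/x)\to1$, with $t_+=\infty$ if $\zeta^+\equiv0$.

In regime I put $\mu=E|\xi|$ and $h(t)=\mu t/a(t)$. In regime II put $h=1$. In these two regimes, let $t_0$ be an asymptotic inverse of $t\mapsto h(t)/\psi_0^{-1}(1/a(t))$, so that
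$$a(t_0(x))\,\psi_0\big(h(t_0(x))/x\big)\to1 .\tag{3}$$
In regime III put $t_0(x)=1/D(1/x,\gamma\log x)$, where
$$D(s,L)=\frac{2\pi^2c\,\Gamma(1+\gamma)}{L}\sum_{0\le j\le L}\psi_0(s/\lambda_j),\qquad \lambda_j=\frac{\pi^4(2j+1)^2}{8L^2}.$$
Then $t_+$ is regularly varying of index $\beta\gamma_+$, and $t_0$ is regularly varying of index
$$\alpha=\frac{\beta\gamma}{1+\gamma(\beta-1)^+}\le1.$$
In regime III this follows from Lemma 3.

**Constants.** Let $\mathbf n$ be the Itô measure of the excursions of $X$ below its supremum, each retained with its terminal jump. An excursion $e$ starts at $0$, is negative on $(0,\tau)$, and ends at the overshoot $H=e(\tau)\ge0$. Normalize so that $\mathbf n(\tau>t)=t^{-\rho}$.

For a path on $[0,\tau]$, let $\ell(y)$ be its occupation density at $y$ in regime I, and its number of jumps across $y$ in regime II. Set
$$A=\int_{-\infty}^0\ell(y)^\gamma\,dy\quad\text{in regimes I and II},\qquad A=\tau\quad\text{in regime III}.$$
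Finally, put $q(t)=P(T>t)$, with $q(\infty)=0$, and
$$\Phi(v)=\mathbf n\big[e^{-vH}(1-e^{-A})\big],\qquad 
\kappa=\Gamma(1-\rho)\exp\int_0^\infty E\big[e^{-t}-e^{-X_t};X_t>0\big]\frac{dt}t .$$

**Theorem 1.** *Assume (W) and (S), and put $\theta=\rho\min(\alpha,\beta\gamma_+)\in(0,1)$. The function $\Phi$ is finite, positive and continuous on $[0,\infty)$. For every fixed $r\ge1$, as $x\to\infty$,*
$$P(C_{T_r}>x)\sim\frac{r}{\Gamma(1-\theta)}\left[\kappa\,q(t_+(x))+\Phi\Big(\big(t_0(x)/t_+(x)\big)^{1/\beta}\Big)\,q(t_0(x))\right].$$
*This tail is regularly varying of index $-\theta$.*

For symmetric walks and pure power laws, the theorem takes the following form.

**Corollary 2.** *Suppose in addition that $\xi$ is symmetric and in a normal domain of attraction, and that $\psi_0(s)\sim b_0s^\gamma$. Suppose also that $\psi_+(s)\sim b_+s^{\gamma_+}$ or $\zeta^+\equiv0$. Then there is $K\in(0,\infty)$ such that*
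$$P(C_{T_r}>x)\sim rK\max\{G(x),\,x^{-\beta\gamma_+/2}\},$$
*where $G$ is given by the following table.*

| Parameters | $G(x)$ |
|---|---|
| $\beta<1$ | $x^{-\beta\gamma/2}$ |
| $\beta=1,\ \gamma<1/2$ | $x^{-\gamma/2}$ |
| $\beta=1,\ \gamma=1/2$ | $x^{-1/4}(\log\log x)^{1/2}$ |
| $\beta=1,\ \gamma>1/2$ | $x^{-\gamma/2}(\log x)^{\gamma-1/2}$ |
| $1<\beta\le2$ | $x^{-\beta\gamma/(2+2\gamma(\beta-1))}$ |

*Put $Q=\exp\sum_{j\ge1}P(S_j=0)/(2j)$. If $x^{-\beta\gamma_+/2}=o(G(x))$, the constant is explicit in the following cases.*

1. *If $\beta=1$ and $\gamma=1/2$, then $K=Q(\sqrt{2\pi}\,cb_0)^{1/2}/\Gamma(3/4)$.*
2. *If $\beta=1$ and $\gamma>1/2$, then $K=Q(cb_0k_\gamma\gamma^{2\gamma-1})^{1/2}/\Gamma(1-\gamma/2)$, where*
$$k_\gamma=2\pi^2\,\Gamma(1+\gamma)\,(8/\pi^4)^\gamma\sum_{j\ge0}(2j+1)^{-2\gamma}.$$
3. *If $\beta>1$ and $\gamma=1$, then $K=Q\sqrt{b_0\mu/\pi}$.*
4. *If $E\xi^2=\sigma^2<\infty$, then, with $p=1/(1+\gamma)$,*
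$$K=\frac{\sqrt2\,Q\,\Gamma(1-p)}{\Gamma(p)\Gamma(1+p)}\Big(\tfrac12p^2b_0\sigma^{1-\gamma}\mu^\gamma\Big)^{p}.$$

**What is new.** The bounds (2) are replaced by an asymptotic equivalence in every case, including $\beta<1$, where (2) has no lower bound. For the Lévy–Lorentz gas with $1<\beta<2$ and $\gamma<1$, neither exponent in (2) is sharp. For example, when $\beta=3/2$ and $\gamma=1/2$, (2) places the exponent in $[1/4,1/2]$, and its value is $3/10$.

Theorem 1 also allows $\beta=2$ and arbitrary slowly varying factors in the scenery. For $\beta\ne1$ it needs neither symmetry nor normal attraction. We keep the sign assumption of [BCP] on the scenery, and we do not claim a closed form for $\Phi$ in general.

The proof shows that short excursions are negligible (§5) and identifies the contribution of long ones (§6). The Cauchy case needs a sharp estimate on crossing numbers, which we obtain from a variational principle in §4.

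## 3. Preliminaries

Throughout, $s=1/x$ and $n=\lfloor t_0(x)\rfloor$, and unspecified limits are taken as $x\to\infty$. Constants $C$ may change from line to line. We use the uniform convergence theorem, Potter's bounds and Karamata's theorems [BGT], together with the following standard facts.

**(F1)** We have $S_{\lfloor m\,\cdot\rfloor}/a(m)\Rightarrow X$ in the $J_1$ topology. Moreover $\sup_mE|S_m/a(m)|^p<\infty$ for $0<p<\beta$, and $\sup_yP(S_m=y)\le C/a(m)$. The function $\Psi(\omega)=1-Ee^{i\omega\xi}$ has no zero with $0<|\omega|\le\pi$. Its modulus is regularly varying at $0$ with index $\beta$, and $m|\Psi(1/a(m))|$ has a positive finite limit. If $\beta=1$, then $\Psi(\omega)\sim\pi c|\omega|$. See [IL, Sk].

**(F2)** The function $q$ is regularly varying of index $-\rho$ [BGT, §8.9]. Also $\rho\le1/\beta$ [B, Ch. VIII].

**(F3)** Given $T>\lfloor\varepsilon m\rfloor$, the law of $S_{\lfloor\varepsilon m\rfloor}/a(m)$ converges as $m\to\infty$ to $\mathbf n(e(\varepsilon)\in\cdot\mid\tau>\varepsilon)$, which is a law on $(-\infty,0)$. This is the convergence of the meander [Do, CD]. Under $\mathbf n(\cdot\mid\tau>\varepsilon)$, the path after time $\varepsilon$ evolves as $X$ until first passage above $0$ [B, Chs. IV, VI].

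**(F4)** If $\beta>1$, then $X$ has occupation densities. If $\beta\le1$, then under (W) points are polar for $X$, so its range has Lebesgue measure zero [B, Chs. II, V].

The function $\psi_0$ is increasing and concave, and $\psi_0(0)=0$. It is therefore subadditive, and
$$\psi_0(uy)\le(1\vee y)\,\psi_0(u).\tag{4}$$
The same holds for $\varphi(u)=1-Ee^{-u\zeta^0}$, and $\varphi\sim\psi_0$ at $0$.

For $i\le j$ put
$$Y(i,j]=\sum_{k\in\mathbb Z}\psi_0\big(s(N_j(k)-N_i(k))\big),$$
and let $Y^-(i,j]$ be the same sum over $k\le0$. Both are monotone and subadditive in the time interval. Moreover $Y(i,j]$ depends only on $\xi_{i+1},\dots,\xi_j$.

Integrating out the scenery in (1) gives
$$1-Ee^{-sC_T}=E\big[1-e^{-\psi_+(s)S_T}\big]+E\big[e^{-\psi_+(s)S_T}\big(1-e^{-Y^-(0,T]}\big)\big].\tag{5}$$

**Lemma 3.** *Let $L\to\infty$ and $sL^2\to0$.*

*(a) If $u>0$ is fixed and $L'\sim L$, then $D(us,L')\sim u^\gamma D(s,L)$.*

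*(b) The ratio $D(s,L)/\psi_0(s)$ is bounded if $\gamma<1/2$, and tends to infinity if $\gamma\ge1/2$.*

*Proof.* All the arguments $s/\lambda_j$ tend to zero uniformly. In (a), the ratios of corresponding summands therefore tend uniformly to $u^\gamma$. The summands decrease in $j$, so adding or removing the last $o(L)$ of them is negligible.

In (b), the ratio converges to a positive multiple of $\int_0^1y^{-2\gamma}dy$. This follows from Potter's bounds and dominated convergence when $\gamma<1/2$, and from Fatou's lemma otherwise. ∎

When $\beta=1$, it follows that
$$D(s,\log n)\le C/n,\qquad \psi_0(s)\le C/n,\qquad sn\to0,\tag{6}$$
and that $n\psi_0(s)\to0$ in regime III. For the last assertion of (6), use $\alpha<1$ in regime II and $\psi_0(s)\ge s\psi_0(1)$ in regime III.

The next lemma is a version of the classical asymptotics for ladder heights.

**Lemma 4.** *If $\zeta^+\not\equiv0$, the first term on the right of (5) is asymptotic to $\kappa q(t_+(x))$, and $0<\kappa<\infty$.*

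*Proof.* The Spitzer–Baxter identity gives
$$\frac{1-Ee^{-S_T/a(m)}}{1-Ee^{-T/m}}=\exp\sum_{k\ge1}\frac1kE\big[e^{-k/m}-e^{-S_k/a(m)};S_k>0\big].$$
For some $\delta>0$, the $k$-th expectation is at most $C\min(k/m,m/k)^\delta$ in absolute value. This follows from the moment bound in (F1) when $k\le m$, and from the bound on point probabilities when $k\ge m$. The series therefore converges to the integral in the definition of $\kappa$, and that integral is finite.

By (F2), $1-Ee^{-T/m}\sim\Gamma(1-\rho)q(m)$. Take $m=t_+(x)$, and use $\psi_+(s)\sim1/a(m)$ together with the concavity of $u\mapsto1-Ee^{-uS_T}$. ∎

## 4. Crossing numbers of a Cauchy walk

In this section $\beta=1$. Let $m\ge1$ and $R\ge2m$ be real numbers. Let $\tilde N_j(k)$ be the crossing numbers of the truncated walk, whose increments are $\xi_j1\{|\xi_j|\le R\}$. Let $e_m$ be an independent time with $P(e_m\ge j)=(1+1/m)^{-j}$ for $j\ge0$. Define
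$$W_{m,R}(\lambda)=\frac1mE\sum_k\big(1-e^{-\lambda\tilde N_{e_m}(k)}\big),\qquad 
w_L(\lambda)=\pi c\sqrt{2\lambda}\,\tanh\frac{L\sqrt{2\lambda}}\pi .$$

**Proposition 5.** *For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $m\ge1$, $R\ge2m$ and $\lambda>0$,*
$$\big|W_{m,R}(\lambda)-w_{\log m}(\lambda\wedge1)\big|\le\varepsilon\,w_{\log m}(\lambda\wedge1)+C_\varepsilon(\lambda\wedge1)\log(R/m).$$

*Proof.* Write $W=W_{m,R}$. Since $W(\lambda)\le W(1)/(1-e^{-1})$ and $w_L(1)\le C$, it suffices to treat $\lambda\le1$.

**Step 1: a variational formula.** Shift the lattice to $\mathbb Z'=\mathbb Z+\frac12$, so that crossing a chosen bond means changing sign. Let $\tilde p$ be the truncated step law, put $z=e^{-\lambda}$, and set
$$p_z(y,y')=\tilde p(y'-y)\,z^{1\{yy'<0\}},\qquad g(y)=P(|y|<\xi\le R).$$
Let $f(y)=1-E_yz^N$, where $N$ counts the sign changes up to time $e_m$. By translation invariance, $\sum_yf(y)=mW(\lambda)<\infty$. Conditioning on the first step gives
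$$\frac{f(y)}m+\sum_{y'}p_z(y,y')\big(f(y)-f(y')\big)=(1-z)g(y)\big(1-f(y)\big).\tag{7}$$
Since $p_z$ is symmetric, (7) is the Euler equation of the convex functional
$$J(v)=\frac{\|v\|_2^2}m+\mathcal E_z(v)+(1-z)\sum_yg(y)(1-v(y))^2,\qquad v\in\ell^2(\mathbb Z'),$$
where $\mathcal E_z(v)=\frac12\sum_{y,y'}p_z(y,y')(v(y)-v(y'))^2$.

Multiplying (7) by $f$ and summing gives $J(f)=(1-z)\sum g(1-f)$. Summing (7) itself shows that this equals $m^{-1}\sum f$. Thus
$$W(\lambda)=\min_vJ(v).\tag{8}$$

**Step 2: the profile.** Put
$$L=\log m,\qquad b=\frac{\sqrt{2\lambda}}\pi,\qquad F(u)=\frac{\cosh bu}{\cosh bL},\qquad u_y=\min(\log^+|y|,L),$$
and write $w=w_L(\lambda)$. Note that $2b<0.91$ and $2\lambda=\pi^2b^2$. On $[0,L]$ we have $F\le1$, $0\le F'\le bF$ and $F''=b^2F$. Integration by parts gives
$$\pi^2c\int_0^LF'^2+2c\lambda\int_0^LF^2=\pi^2cF'(L)=w.\tag{9}$$
In particular $\int_0^LF^2\le1/b$.

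For any nonnegative monotone function $U$ and any $0\le u\le L$, comparison of sums with integrals gives
$$\sum_{|y|\le e^u}\frac{U(u_y)}{|y|}=2\int_0^uU+O\Big(\sup_{[0,u]}U\Big).\tag{10}$$

**Step 3: the upper bound.** Take $v(y)=1-F(u_y)$, which vanishes for $|y|\ge m$. First,
$$\frac{\|v\|_2^2}m\le\frac{b^2}m\sum_{|y|<m}\log^2\frac m{|y|}\le C\lambda .$$
Next, $g(y)\le P(\xi>|y|)\sim c/|y|$, and $g(y)=0$ for $|y|>R$. So (10) gives
$$(1-z)\sum g(1-v)^2\le(1+\varepsilon)\,2c\lambda\int_0^LF^2+C_\varepsilon\lambda\log(R/m).$$

To bound $\mathcal E_z(v)$, count each pair of sites from the one nearer to the origin:
$$\mathcal E_z(v)\le\sum_{|y|\le m}E\big[(F(u_{y+\xi})-F(u_y))^2;\ |y+\xi|>|y|\big].$$
Let $d_y=\log^+|1+\xi/y|$. On the event in this formula, $0\le u_{y+\xi}-u_y\le d_y$. Taylor's formula then gives
$$0\le F(u_{y+\xi})-F(u_y)\le F'(u_y)\,d_y+b^2F(u_y)\,d_y^2e^{bd_y}.$$

Both $d_y^2$ and $d_y^4e^{2bd_y}$ are at most $C\min(|\xi/y|^2,|\xi/y|^{0.95})$. By the tail assumption on $\xi$, their means are at most $C/|y|$. The measures $|y|P(\xi/y\in dt)$ converge vaguely to $c\,t^{-2}dt$ away from zero, so the same domination gives
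$$\lim_{|y|\to\infty}|y|\,Ed_y^2=c\int_{\mathbb R}(\log^+|1+t|)^2\,\frac{dt}{t^2}=c\Big(\frac{\pi^2}3+\frac{\pi^2}6\Big)=\frac{c\pi^2}2 .$$
The two contributions come from $t>0$ and $t<-2$. Using (10) again,
$$\mathcal E_z(v)\le(1+\varepsilon)\,\pi^2c\int_0^LF'^2+C_\varepsilon\Big(b^2+b^4\int_0^LF^2\Big).$$
The last term is at most $C_\varepsilon\lambda$. By (8) and (9),
$$W(\lambda)\le(1+\varepsilon)w+C_\varepsilon\lambda\log(R/m).$$

**Step 4: the lower bound.** Since $w\le2c\lambda L$, we may assume that $m$ exceeds a threshold depending on $\varepsilon$. Put
$$\chi(y)=\frac{c\lambda F(u_y)}{|y|}\,1\{|y|\le m\},\qquad \hat\chi(\omega)=\sum_y\chi(y)e^{iy\omega},$$
and let $\tilde\Psi(\omega)=\sum_k\tilde p(k)(1-\cos k\omega)$.

We have $\mathcal E_z\ge z\mathcal E_1$ and $1-z\ge z\lambda$, so
$$e^\lambda J(v)\ge \frac{\|v\|_2^2}{m}+\mathcal E_1(v)+\lambda\sum g(1-v)^2 .$$
Completing squares, in Fourier space and pointwise respectively, gives
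$$\frac{\|v\|_2^2}m+\mathcal E_1(v)\ge2\sum\chi v-I_1,\qquad I_1=\frac1\pi\int_0^\pi\frac{|\hat\chi(\omega)|^2}{1/m+\tilde\Psi(\omega)}\,d\omega,$$
$$\lambda\sum g(1-v)^2\ge2\sum\chi(1-v)-I_2,\qquad I_2=\sum_{|y|\le m}\frac{\chi(y)^2}{\lambda g(y)} .$$
By (9) and (10), $\sum\chi=w+O(\lambda)$. Hence
$$e^\lambda W(\lambda)\ge2w-I_1-I_2-C\lambda.\tag{11}$$

Consider $I_2$. Because $R\ge2m$ and $m$ is large, $g(y)\ge c'/|y|$ for all $|y|\le m$, with a constant $c'>0$. For a large $M=M(\varepsilon)$, we also have $g(y)\ge c/((1+\varepsilon)|y|)$ when $M\le|y|\le m/M$. Therefore
$$I_2\le(1+\varepsilon)\,2c\lambda\int_0^LF^2+C_\varepsilon\lambda .$$

Now consider $I_1$. Let $1/m\le\omega\le1$ and $u=\log(1/\omega)$. Bound the part of $\hat\chi(\omega)$ with $|y|\le1/\omega$ by (10). Since $b<1$, the function $\chi$ decreases in $|y|$, so Abel summation bounds the remaining part by $C\lambda F(u)$. Thus
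$$|\hat\chi(\omega)|\le2c\lambda\int_0^uF+C\lambda F(u)=\pi^2cF'(u)+C\lambda F(u).$$
For every $\omega$ we also have $|\hat\chi(\omega)|^2\le(\sum\chi)^2\le C\lambda$.

Truncation gives $\tilde\Psi\ge\Psi-C/m$. So for large $M$, we have $\tilde\Psi(\omega)\ge\pi c\omega/(1+\varepsilon/2)$ on $[M/m,1/M]$. The integral of $(1/m+\tilde\Psi)^{-1}$ over the rest of $[0,\pi]$ is at most $C_\varepsilon$. Since $\lambda^2\int_0^LF^2\le C\lambda$, we obtain
$$I_1\le(1+\varepsilon)\,\pi^2c\int_0^LF'^2+C_\varepsilon\lambda .$$

By (9) and (11), $e^\lambda W(\lambda)\ge(1-\varepsilon)w-C_\varepsilon\lambda$. As $w\le C$, the factor $e^\lambda$ can be absorbed into the error term. ∎

We now apply this to the scenery. Put $V_j=\sum_k\varphi(s\tilde N_j(k))$. By Fubini's theorem,
$$EV_{e_m}=m\,E\big[W_{m,R}(s\zeta^0)\big].\tag{12}$$
The partial fraction expansion of $\tanh$ reads
$$w_L(\lambda)=\frac{2\pi^2c}L\sum_{j\ge0}\frac\lambda{\lambda+\lambda_j}.$$
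For $L\ge1$, restricting this sum to $j\le L$ gives $w_L(\lambda\wedge1)+O(\lambda\wedge1)$, uniformly in $\lambda>0$. Furthermore $E[1\wedge s\zeta^0]\le C\psi_0(s)$, and dominated convergence gives
$$E\frac{u\zeta^0}{1+u\zeta^0}=\int_0^\infty e^{-y}\varphi(uy)\,dy\sim\Gamma(1+\gamma)\psi_0(u)\qquad(u\downarrow0).$$
Consequently, when $L\to\infty$ and $sL^2\to0$,
$$E\,w_L(1\wedge s\zeta^0)=(1+o(1))D(s,L)+O(\psi_0(s)).\tag{13}$$

**Lemma 6.** *Let $\beta=1$ and fix $t>0$.*

*(a) For $0<\gamma'<1/2$, the variables $n^{-1}\sum_kN_{\lfloor tn\rfloor}(k)^{\gamma'}$ are tight.*

*(b) In regime III, $Y(0,\lfloor tn\rfloor]\to t$ in probability.*

*Proof.* Take $R=Bn$, where $B\ge2t$ is fixed. The original and truncated walks agree up to time $tn$ with probability at least $1-Ct/B$. So it suffices to treat the truncated walk for each such $B$.

(a) Take $m=\lfloor tn\rfloor$. Proposition 5 gives $W_{m,R}(\lambda)\le C_{B,t}(1\wedge\sqrt\lambda)$. Integrate this against $\lambda^{-1-\gamma'}d\lambda$, using
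$$N^{\gamma'}=\frac{\gamma'}{\Gamma(1-\gamma')}\int_0^\infty(1-e^{-\lambda N})\lambda^{-1-\gamma'}d\lambda .$$
Since $P(e_m\ge m)\ge1/e$, we obtain $E\sum_k\tilde N_m(k)^{\gamma'}=O(n)$.

(b) Since $sn\to0$, we may replace $\psi_0$ by $\varphi$. We must show that $V_{\lfloor tn\rfloor}\to t$.

Fix $u\ge2/B$ and define $m$ by $1+1/m=e^{u/n}$. Then $m\sim n/u$, $R\ge2m$ and $\log m\sim\gamma\log x$. Proposition 5, (12), (13) and Lemma 3 give
$$\sum_{j\ge1}e^{-uj/n}(EV_j-EV_{j-1})=EV_{e_m}\to1/u .$$
The extended continuity theorem for Laplace transforms [F, XIII.1] requires convergence only on a half-line. It yields
$$EV_{\lfloor t'n\rfloor}\to t'\qquad\text{for every }t'>0.\tag{14}$$

Each increment $\delta_i=V_i-V_{i-1}$ lies in $[0,R\varphi(s)]$, and $R\varphi(s)\to0$. By subadditivity, the conditional mean of $V_j-V_i$ given the first $i$ steps is at most $EV_j$. From the identity $V_j^2=\sum_{i\le j}\delta_i^2+2\sum_{i\le j}\delta_i(V_j-V_i)$ we get
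$$EV_j^2\le R\varphi(s)\,EV_j+2(EV_j)^2.\tag{15}$$

Cover the first $\lfloor tn\rfloor$ steps by $M$ blocks of length $\lceil tn/M\rceil$. Subadditivity gives $V_{\lfloor tn\rfloor}\le\Sigma$, where $\Sigma$ is a sum of $M$ independent copies of $V_{\lceil tn/M\rceil}$. By (14), $E\Sigma\to t$, and the nonnegative variable $\Sigma-V_{\lfloor tn\rfloor}$ has mean tending to zero. By (15), $\limsup\operatorname{Var}\Sigma\le2t^2/M$. Letting $M\to\infty$ proves that $V_{\lfloor tn\rfloor}\to t$ in $L^1$. ∎

## 5. Short excursions are negligible

We return to general $\beta$.

**Lemma 7.** *There are $C,\delta>0$ such that, for each $\varepsilon\in(0,1]$ and all large $x$,*
$$E\big[1\wedge Y(0,T\wedge\lfloor\varepsilon n\rfloor]\big]\le C\varepsilon^\delta q(n).$$

*Proof.* We first show that, for some $\eta>\rho$,
$$E\big[1\wedge Y(0,m]\big]\le C(m/n)^\eta\qquad(1\le m\le n).\tag{16}$$

*Case $\beta>1$.* By (4),
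$$\psi_0(sN)\le\psi_0(sh(m))\big(1\{N>0\}+N/h(m)\big).$$
The expected number of bonds crossed by time $m$ is at most $2E\max_{j\le m}|S_j|\le Ca(m)$, by (F1) and Doob's inequality. Also $E\sum_kN_m(k)=\mu m=a(m)h(m)$. Hence $EY(0,m]\le Ca(m)\psi_0(sh(m))$. By (3) and Potter's bounds, (16) holds for every $\eta<1/\beta+\gamma(1-1/\beta)$. This threshold exceeds $1/\beta\ge\rho$.

*Case $\beta<1$.* Subadditivity, (3) and Karamata's theorem give
$$E[1\wedge Y(0,m]]\le mE[1\wedge\psi_0(s)|\xi|]\le CmP(|\xi|>a(n))\le Cm/n.$$

*Case $\beta=1$.* Truncate at $R=2n$. We have $\psi_0\le C\varphi$ on $[0,1]$, $EV_m\le e\,EV_{e_m}$ and $w_{\log m}\le w_{\log n}$. Proposition 5, (12), (13) and (6) then give
$$E[1\wedge Y(0,m]]\le mP(|\xi|>2n)+C\,EV_m\le C\,\frac mn\log\frac{2n}m .$$
So any $\eta\in(\rho,1)$ works. This proves (16).

By subadditivity,
$$1\wedge Y(0,T\wedge\lfloor\varepsilon n\rfloor]\le1\wedge Y(0,1]+\sum_{j\ge0:\ 2^j\le\varepsilon n}1\{T>2^j\}\big(1\wedge Y(2^j,2^{j+1}]\big).$$
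The two factors in each summand are independent. Put $\delta=(\eta-\rho)/2$. Potter's bounds give $q(m)\le Cq(n)(n/m)^{\rho+\delta}$ for $1\le m\le n$. By (16), the $j$-th summand has mean at most $Cq(n)(2^j/n)^\delta$. Since $q(1)>0$, the first term obeys the same bound as the summand $j=0$. Summing the geometric series proves the lemma. ∎

## 6. Long excursions

**Lemma 8.** *Start the walk at a point $z_n$ with $z_n/a(n)\to z<0$, and let $T$ be its first entrance time into $(0,\infty)$. Start $X$ at $z$, let $\tau$ be its first entrance time into $(0,\infty)$, and compute $A$ from $(X_t)_{t\le\tau}$. Then $A<\infty$ almost surely, and*
$$\big(S_T/a(n),\ Y^-(0,T]\big)\Rightarrow(X_\tau,A).$$

*Proof.* Work along an arbitrary sequence $x\to\infty$. By Skorokhod's representation, we may assume that $S_{\lfloor n\,\cdot\rfloor}/a(n)\to X$ almost surely in $J_1$.

Call a level exceptional if the running supremum of $X$ jumps from it, jumps to it, or stays at it during a time interval. Each path has countably many exceptional levels. By scaling, all levels above $z$ are exceptional with the same probability, which must therefore be zero. Stopping at first passage over a non-exceptional level is $J_1$-continuous. So almost surely $T/n\to\tau$, $S_T/a(n)\to X_\tau$, and the stopped paths converge.

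It remains to show that $Y^-(0,T]\to A$ in probability.

**Regime III.** By monotonicity, the convergence in Lemma 6(b) is locally uniform in $t$, in probability. Hence $Y(0,T]\to\tau$. Moreover $Y(0,T]-Y^-(0,T]=\psi_0(s)S_T\to0$, because $n\psi_0(s)\to0$.

**Reduction in regimes I and II.** Put
$$\ell_n(y)=\frac{N_T(\lceil a(n)y\rceil)}{h(n)},\qquad f_n(u)=\frac{\psi_0(sh(n)u)}{\psi_0(sh(n))}.$$
By (3),
$$Y^-(0,T]=(1+o(1))\int_{-\infty}^0f_n(\ell_n(y))\,dy.\tag{17}$$
We have $f_n(0)=0$, $f_n(u)\le1\vee u$, and $f_n(u)\to u^\gamma$ locally uniformly on $[0,\infty)$. Almost surely, the functions $\ell_n$ are supported in a common bounded interval. By Vitali's theorem, applied along subsequences, it therefore suffices to prove that $\ell_n\to\ell$ in $L^1(\mathbb R)$ in probability. We prove this for $\beta\neq1$, and use (17) directly for $\beta=1$.

**Regime II.** By (F4), the closure of $\{X_t:t\le\tau\}$ is a null set, since taking the closure adds only countably many points. For $y$ outside this closure, $J_1$ convergence implies that $\ell_n(y)=\ell(y)<\infty$ for all large $n$. Thus $\ell_n\to\ell$ almost everywhere.

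If $\beta<1$, then in probability
$$\int\ell_n=\frac1{a(n)}\sum_{j\le T}|\xi_j|\ \longrightarrow\ \sum_{t\le\tau}|\Delta X_t|=\int\ell<\infty .$$
Indeed, the large jumps converge by $J_1$ convergence. The small jumps are controlled by Karamata's estimate
$$\limsup\frac n{a(n)}E\big[|\xi|;|\xi|\le\delta a(n)\big]\le C\delta^{1-\beta}.$$
Scheffé's lemma now gives convergence in $L^1$.

If $\beta=1$, choose $\gamma<\gamma_1<\gamma_2<1/2$. By Lemma 6(a), the variables $\int\ell_n^{\gamma_2}$ are tight. By Fatou's lemma, $\int\ell^{\gamma_2}<\infty$ almost surely. Since $s\ell_n\le sT\to0$, Potter's bounds give, for $M\ge1$ and all large $n$,
$$\int f_n(\ell_n)1\{\ell_n>M\}\le CM^{\gamma_1-\gamma_2}\int\ell_n^{\gamma_2}.$$
Bounded convergence applies to $f_n(\ell_n)1\{\ell_n\le M\}$. Letting $M\to\infty$ shows that (17) converges to $A$.

**Regime I.** For fixed $t$, put $\ell_n^t(y)=N_{\lfloor nt\rfloor}(\lceil a(n)y\rceil)/h(n)$, and let $\ell^t$ be the occupation density of $X$ at time $t$. Both increase with $t$, and $\|\ell^{t'}-\ell^t\|_1=|t'-t|$. Since $T/n\to\tau$, it suffices to show that $\ell_n^t\to\ell^t$ in $L^1$ in probability for each fixed $t$.

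Let $U$ be bounded and Lipschitz. Then $\int U\ell_n^t$ differs from
$$\frac1{\mu n}\sum_{j\le nt}|\xi_j|\,U\big(S_{j-1}/a(n)\big)$$
by at most $Cn^{-1}\sum_{j\le nt}|\xi_j|(1\wedge|\xi_j|/a(n))$, whose mean tends to zero. By the law of large numbers, the measures $(\mu n)^{-1}\sum_{j\le nt}|\xi_j|\delta_{(j-1)/n}$ converge weakly, in probability, to Lebesgue measure on $[0,t]$. As $X$ has only countably many jumps,
$$\int U\ell_n^t\to\int_0^tU(X_u)\,du=\int U\ell^t\quad\text{in probability}.\tag{18}$$

To upgrade (18), we estimate translations. Write
$$\hat N_j(\omega)=\sum_kN_j(k)e^{ik\omega}=\sum_{l\le j}e^{i\omega S_{l-1}}\Lambda(\omega,\xi_l),$$
where $\Lambda(\cdot,y)$ is the Fourier transform of the indicator of the bonds between $0$ and $y$. Thus $|\Lambda(\omega,y)|\le|y|$ and $(2\pi)^{-1}\int_{-\pi}^\pi|\Lambda(\omega,y)|^2d\omega=|y|$.

In the expansion of $E|\hat N_j|^2$, the term with indices $l<l'$ equals
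$$E\big[e^{i\omega\xi}\overline{\Lambda(\omega,\xi)}\big]\,(1-\Psi(\omega))^{l'-l-1}\,E\Lambda(\omega,\xi).$$
Summing the geometric series gives
$$E|\hat N_j(\omega)|^2\le jE|\Lambda(\omega,\xi)|^2+4j\mu^2/|\Psi(\omega)|.$$
By Parseval's identity, for every integer $d$,
$$E\sum_k\big(N_j(k+d)-N_j(k)\big)^2\le4j\mu+Cj\int_0^\pi\frac{1\wedge(d\omega)^2}{|\Psi(\omega)|}\,d\omega .$$
Suppose $|d|\le2\delta a(n)$. By (F1) and Karamata's theorem, the integral is at most $C\delta^{\beta-1}n/a(n)$ for large $n$. Dividing by $a(n)h(n)^2=\mu^2n^2/a(n)$, and using $a(n)/n\to0$, we obtain
$$\limsup\ \sup_{|y|\le\delta}E\|\ell_n^t(\cdot+y)-\ell_n^t\|_2^2\le C_t\,\delta^{\beta-1}.\tag{19}$$

Let $U_\delta$ be a smooth probability density supported in $[-\delta,\delta]$. The masses and the supports of the $\ell_n^t$ are tight. Hence (18) gives $\ell_n^t*U_\delta\to\ell^t*U_\delta$ in $L^1$ in probability. By (19) and the Cauchy–Schwarz inequality, $\|\ell_n^t-\ell_n^t*U_\delta\|_1$ tends to zero in probability as $n\to\infty$ and then $\delta\to0$. Finally, $\ell^t*U_\delta\to\ell^t$ in $L^1$. This completes the proof. ∎

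**Proposition 9.** *The second term on the right of (5) is $O(q(n))$. Along any sequence on which $a(n)\psi_+(s)\to v<\infty$, it is asymptotic to $\Phi(v)q(n)$. The function $\Phi$ is finite, positive and continuous on $[0,\infty)$.*

*Proof.* Call this term $I$. Put $m=\lfloor\varepsilon n\rfloor$ and
$$I_\varepsilon=E\big[e^{-\psi_+(s)S_T}\big(1-e^{-Y^-(m,T]}\big);\ T>m\big].$$
Subadditivity and Lemma 7 give
$$0\le I-I_\varepsilon\le E\big[1\wedge Y(0,T\wedge m]\big]\le C\varepsilon^\delta q(n).\tag{20}$$
Taking $\varepsilon=1$ shows that $I=O(q(n))$.

Apply the Markov property at time $m$. By (F2), $q(m)/q(n)\to\varepsilon^{-\rho}=\mathbf n(\tau>\varepsilon)$. Lemma 8 holds for every sequence of rescaled starting points with a negative limit. Together with (F3), it therefore gives
$$\frac{I_\varepsilon}{q(n)}\to\mathbf n\big[e^{-vH}(1-e^{-A_\varepsilon});\ \tau>\varepsilon\big],$$
where $A_\varepsilon$ is computed from the part of the excursion after time $\varepsilon$.

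As $\varepsilon\downarrow0$, we have $A_\varepsilon\uparrow A$. Monotone convergence and (20) show that $I/q(n)\to\Phi(v)<\infty$. The same argument with $\psi_+$ replaced by zero gives $\Phi(0)<\infty$. Continuity of $\Phi$ follows by dominated convergence. Positivity holds because $A>0$ and $H<\infty$ for $\mathbf n$-almost every excursion. ∎

## 7. Proof of Theorem 1

Put
$$v(x)=\big(t_0(x)/t_+(x)\big)^{1/\beta},\qquad \Theta(x)=\kappa q(t_+(x))+\Phi(v(x))q(t_0(x)).$$

**The first ladder time.** Every sequence $x\to\infty$ has a subsequence on which $v(x)\to v\in[0,\infty]$.

If $v<\infty$, then $a(n)\psi_+(s)\to v$, by the definition of $t_+$ and the regular variation of $a$. Lemma 4 and Proposition 9 then identify both terms in (5). If $v=\infty$, then $q(t_0)=o(q(t_+))$, so the first term dominates both in (5) and in $\Theta$. Hence
$$1-Ee^{-C_T/x}\sim\Theta(x).\tag{21}$$
By considering $t_0\le t_+$ and $t_0>t_+$ separately, we also see that
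$$q(t_0(x))\le C\,\Theta(x).\tag{22}$$

We claim that $\Theta$ is regularly varying of index $-\theta$. If $\alpha\ne\beta\gamma_+$, then $v(x)$ tends to $0$ or $\infty$, and one term of $\Theta$ dominates. That term has index $-\theta$.

If $\alpha=\beta\gamma_+$, then $v(ux)/v(x)\to1$ for each $u>0$, and both $q(t_0)$ and $q(t_+)$ have index $-\theta$. Along a subsequence on which $v(x)$ has a finite limit, $\Phi(v(ux))/\Phi(v(x))\to1$. Along one on which $v(x)\to\infty$, the first term dominates at both $x$ and $ux$. In either case $\Theta(ux)/\Theta(x)\to u^{-\theta}$, which proves the claim.

**Later ladder times.** Successive ladder costs use the same scenery, so they need not be independent. With $T_0=0$, write
$$C_{T_i}-C_{T_{i-1}}=\Delta_i^0+\Delta_i^+,\qquad \Delta_i^+=\sum_{S_{T_{i-1}}<k\le S_{T_i}}\zeta_k^+,\qquad \tau_i=T_i-T_{i-1}.$$
The triples $(\Delta_i^0,\Delta_i^+,\tau_i)$ are nonnegative and identically distributed. The pairs $(\Delta_i^+,\tau_i)$ are independent, because they use disjoint pieces of the walk and disjoint sets of bonds.

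Set
$$U_i=1-e^{-s(\Delta_i^0+\Delta_i^+)},\qquad B_i=1-e^{-s\Delta_i^+}+1\{\tau_i>\varepsilon n\},\qquad Z_i=(1-e^{-s\Delta_i^0})1\{\tau_i\le\varepsilon n\}.$$
Then $U_i\le1$ and $U_i\le(1\wedge B_i)+Z_i$. It follows that $U_iU_j\le B_iB_j+Z_i+Z_j$.

The $B_i$ are independent. By Lemma 4, (F2) and (22), $EB_i\le C_\varepsilon\Theta(x)$. By Lemma 7 and (22), $EZ_i\le C\varepsilon^\delta\Theta(x)$. Since $\varepsilon$ is arbitrary, $EU_iU_j=o(\Theta(x))$ for $i\ne j$.

Now
$$\sum_{i\le r}U_i-\sum_{i<j\le r}U_iU_j\le1-e^{-sC_{T_r}}\le\sum_{i\le r}U_i,$$
so (21) gives $1-Ee^{-C_{T_r}/x}\sim r\Theta(x)$. Since $0<\theta\le\rho<1$, Karamata's Tauberian theorem [BGT, Corollary 8.1.7] yields
$$P(C_{T_r}>x)\sim\frac{r\,\Theta(x)}{\Gamma(1-\theta)}.\qquad∎$$

## 8. Proof of Corollary 2

For a symmetric walk, $\rho=1/2$, and the Sparre Andersen identity gives $q(t)\sim Q/\sqrt{\pi t}$. In regimes I and II, (3) shows that $t_0(x)$ is asymptotic to a constant times $x^\alpha$. In regime III, summing the series that defines $D$ gives
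$$D(s,L)\sim\begin{cases}\sqrt{2\pi}\,cb_0\,s^{1/2}\log L,&\gamma=1/2,\\ c\,b_0k_\gamma\,s^\gamma L^{2\gamma-1},&\gamma>1/2.\end{cases}$$

Thus $q(t_0(x))$ is asymptotic to a constant times $G(x)$. Likewise, $q(t_+(x))$ is asymptotic to a constant times $x^{-\beta\gamma_+/2}$ when $\zeta^+\not\equiv0$. The ratio $t_0/t_+$ has a limit in $[0,\infty]$, so Theorem 1 gives the first assertion.

When $G$ dominates, Theorem 1 becomes
$$P(C_T>x)\sim\frac{Q\,\Phi(0)}{\sqrt\pi\,\Gamma(1-\theta)}\,t_0(x)^{-1/2}.\tag{23}$$
In cases 1–3 we have $A=\tau$, so $\Phi(0)=\sqrt\pi$. The stated constants follow from (23), using $t_0\sim x/(b_0\mu)$ in case 3.

In case 4 take $a(t)=\sigma\sqrt t$, so that $X$ is standard Brownian motion. Then $\theta=1-p$, and (3) gives
$$t_0(x)^{-1/2}\sim(b_0\sigma^{1-\gamma}\mu^\gamma)^p\,x^{-\theta}.$$
The measure $\mathbf n_0=\mathbf n/\sqrt{2\pi}$ is the Itô measure of negative Brownian excursions, with local time normalized as occupation density.

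Run Brownian motion until its local time at $0$ equals $z$. By the Ray–Knight theorem [RY, Ch. XI], its local times on the negative half-line form a squared Bessel process $Z$ of dimension $0$ started at $z$. Therefore
$$f(z)=E_z\exp\Big(-\int_0^\infty Z_y^\gamma\,dy\Big)$$
is the bounded solution of $2zf''=z^\gamma f$ with $f(0)=1$. This solution is a multiple of $\sqrt z\,K_p(\sqrt2\,p\,z^{1/(2p)})$, where $K_p$ is the modified Bessel function. Its expansion at zero gives
$$-f'(0)=\frac{\Gamma(1-p)}{\Gamma(1+p)}\Big(\frac{p^2}2\Big)^p .$$

Let $A_i$ be the values of $A$ on the negative excursions completed by local time $z$. These excursions form a Poisson process of intensity $z\mathbf n_0$, and $\max_iA_i\le\int Z^\gamma\le\sum_iA_i$. Hence
$$\int_0^\infty e^{-y}\big(1-e^{-z\mathbf n_0(A>y)}\big)dy\le1-f(z)\le z\,\mathbf n_0[1-e^{-A}].$$
Dividing by $z$ and letting $z\downarrow0$ gives $\mathbf n_0[1-e^{-A}]=-f'(0)$. So $\Phi(0)=-\sqrt{2\pi}\,f'(0)$, and (23) gives the constant in case 4. ∎
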